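\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}

\title{The Bend Inequality:\\ Two Bends Buy Ten Edges per Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an inequality between the numbers of vertices, crossed edges, uncrossed edges, and bends of a polyline drawing with right-angle crossings (a RAC-drawing).
It holds for every such drawing of a simple graph: adjacent edges may cross, and two edges may cross repeatedly.
As the main application, we show that every $2$-bend RAC-graph on $n\ge 3$ vertices has at most $10n-12$ edges, which confirms a conjecture of Angelini et al.
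The best previous bound was $20n-24$, and bounds of the form $10n-O(1)$ were known only for restricted drawings, such as axis-parallel or non-homotopic ones.
We also raise the lower bound from $10n-46$ to $10n-36$ edges, for every $n\ge 41$.
Further applications concern the total number of bends in a RAC-drawing, and drawings whose crossing angles are multiples of $\pi/q$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The study of beyond-planar graphs asks how much of planarity survives when crossings are permitted but kept under control; see~\cite{DLM19} for an overview.
Most classes in this area restrict which edges may cross.
The \emph{$k$-bend RAC-graphs} of Didimo, Eades, and Liotta~\cite{DEL11} restrict the geometry instead.
They are the graphs that can be drawn in the plane with polyline edges of at most $k$ bends each, so that all crossings have right angles.

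A first thing to know about such a class is its \emph{edge density}, the largest number of edges of an $n$-vertex member.
For $k$-bend RAC-graphs it is at most $4n-10$ for $k=0$, which is tight~\cite{DEL11}, it is $5.5n-O(1)$ for $k=1$~\cite{ABFK20}, and it is $\binom n2$ for $k\ge3$~\cite{DEL11}.
For $k=2$, even the leading term has been open.
With their Density Formula, Kaufmann, Klemz, Knorr, Reddy, Schr\"oder, and Ueckerdt~\cite{KKKRSU24} found this term for \emph{non-homotopic} drawings, in which every region bounded by just two arcs of edges must enclose a vertex or a crossing.
Such a hypothesis can change the answer.
For $k=1$ it lowers the density from $5.5n-O(1)$ to $5n-10$~\cite{KKKRSU24}.
We show that for $k=2$ it affects at most the additive constant.

\paragraph{Our Contribution.}
Our tool is the \textbf{Bend Inequality} (Lemma~\ref{lem:bend}).
For a RAC-drawing of a simple graph with $n\ge3$ vertices, crossed edges $E_x$, uncrossed edges $E_p$, and a total of $b$ bends on the crossed edges, it states that
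\[
    3|E_x|+|E_p|\;\le\;10n-12+b .
\]
With two bends per edge we have $b\le 2|E_x|$, and hence at most $10n-12$ edges.

The idea of the proof in this case is as follows.
We color the segments of the drawing with two colors so that crossing segments get different colors.
The edges that keep their color at every bend form two planar graphs, each with at most $3n-6$ edges.
Suppose that the color changes at $z$ bends, so that we have lost at most $z$ edges.
For a suitable coloring, a count of angles yields at least $z-4n$ new curves that can be inserted into \emph{both} planar graphs without crossings.
Each such curve takes up a place in both graphs and duplicates at most one edge.
So every lost edge beyond the first $4n$ is paid for by an edge missing from the planar graphs.

Section~\ref{sec:prelim} fixes the terminology.
Section~\ref{sec:bend} proves the Bend Inequality, in a form with a parameter~$q$ for the admissible crossing angles.
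Its applications are described next and compared with earlier work in Table~\ref{tab:overview}.

\begin{table}[htb]
\centering\small
\begin{tabular}{lcccc}
\toprule
 & \multicolumn{2}{c}{upper bound} & \multicolumn{2}{c}{lower bound}\\
\cmidrule(lr){2-3}\cmidrule(lr){4-5}
$2$-bend drawings & earlier & here & earlier & here\\
\midrule
RAC, no constraint & $20n-24$ & $\mathbf{10n-12}$ & $10n-46$ & $\mathbf{10n-36}$\\
 & \cite{Toth24} & Theorem~\ref{thm:upper} & \cite{ABKKPU23} & Theorem~\ref{thm:lower}\\
\midrule
RAC, axis-parallel & $10n-12$ & -- & $10n-46$ & $\mathbf{10n-36}$\\
 & \cite{ABKKPU23} & & \cite{ABKKPU23} & Theorem~\ref{thm:lower}\\
\midrule
RAC, non-homotopic, connected & $10n-19$ & -- & $10n-54$ & --\\
 & \cite{KKKRSU24} & & \cite{KKKRSU24} & \\
\midrule
angles multiples of a fixed $\pi/q$ & $O(n)$ & $\mathbf{5qn-6q}$ & -- & --\\
 & \cite{AFT12} & Theorem~\ref{thm:angles} & & \\
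\bottomrule
\end{tabular}
\caption{Bounds on the number of edges of $n$-vertex graphs drawn with at most two bends per edge. New bounds are in bold. The earlier lower bounds hold for infinitely many $n$, the new one for all $n\ge41$.}
\label{tab:overview}
\end{table}

\subsection*{Applications}

\paragraph{$2$-Bend RAC-Drawings.}
Arikushi, Fulek, Keszegh, Mori\'c, and T\'oth~\cite{AFKMT12} gave the first linear upper bound, $74.2n$.
Angelini, Bekos, Katheder, Kaufmann, Pfister, and Ueckerdt~\cite{ABKKPU23} studied \emph{axis-parallel} drawings, where all crossed segments are horizontal or vertical.
For these they proved the bound $10n-12$ and constructed examples with $10n-46$ edges.
They conjectured that $10n-O(1)$ is the truth for all $2$-bend RAC-graphs (see also~\cite{Toth24}).
T\'oth~\cite{Toth24} lowered the general upper bound to $20n-24$, and Kaufmann et al.~\cite{KKKRSU24} proved the bound $10n-19$ for connected non-homotopic drawings.
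In Section~\ref{sec:two-bend} we prove the conjecture, with the same constant as in the axis-parallel case.
We also add ten edges to the best known lower bound.

\paragraph{RAC-Drawings with Many Bends.}
The Bend Inequality does not limit the number of bends on any single edge, so it also bounds the total number of bends from below.
For a graph with $m$ edges, the density bounds known for $k=0,1,2$ add up to a lower bound of $3m-29.5n+O(1)$ bends.
In Section~\ref{sec:many-bends} we obtain $3m-16n+24$.
We also show that the Bend Inequality itself is sharp up to an additive~$24$ for all $m$ from $10n-36$ to $\binom{n-22}{2}$.

\paragraph{Further applications.}
Ackerman, Fulek, and T\'oth~\cite{AFT12} showed that $2$-bend drawings have linearly many edges whenever the crossing angles come from a fixed finite set.
In Section~\ref{sec:angles} we get the bound $5qn-6q$ when these angles are multiples of $\pi/q$.

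Several ingredients of our proofs come from the papers above, and Section~\ref{sec:conclusions} says which.

\section{Terminology, Conventions, and Notation}
\label{sec:prelim}

Graphs are finite and simple, and need not be connected.
Loops and parallel edges occur only in auxiliary \emph{multigraphs}.

In a \emph{polyline drawing} $\Gamma$ of a graph $G=(V,E)$, the vertices are distinct points of the plane, and each edge is a simple polygonal arc that joins its endpoints and contains no other vertex.
An edge consists of straight \emph{segments}, which meet at \emph{bends}.
Two edges have finitely many points in common.
Each of these is a common endpoint or a \emph{crossing}, that is, a point that lies on exactly two edges and is interior to a segment of each.
We make no other assumptions on how edges cross.

For an integer $q\ge2$, we call $\Gamma$ \emph{$q$-angular} if all its crossing angles are multiples of $\pi/q$.
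The $2$-angular drawings are the \emph{RAC-drawings}.
As in~\cite{KKKRSU24}, $E_x$ is the set of edges with at least one crossing, and $E_p=E\setminus E_x$.
We write $b(\Gamma)$ for the total number of bends on the edges in $E_x$.

The edges at a vertex $v$ divide a small disk around $v$ into $\deg(v)$ sectors, which we call \emph{corners}.
There are $2|E|$ corners in all.
Each has a positive angle, and these angles sum to at most $2\pi|V|$.

A \emph{cluster} of $\Gamma$ is a class of the equivalence relation on $E$ generated by crossing.
Since $G$ is simple, we have the following.

\begin{observation}\label{obs:cluster}
A cluster either consists of a single uncrossed edge, or its edges have at least three distinct endpoints.\qed
\end{observation}

We regard plane multigraphs as drawn on the sphere, so the unbounded face plays no special role.
A face is a \emph{monogon} or a \emph{digon} if its boundary is connected and its boundary walk has length one or two, respectively.

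\begin{observation}\label{obs:euler}
Let $M$ be a plane multigraph with $n\ge3$ vertices, no monogon, and $d$ digons.
Then every digon is bounded by two distinct edges, and $M$ has at most $3n-6+d$ edges.
\end{observation}
\begin{proof}
If the boundary walk of a digon used one edge twice, this edge would be all of $M$, and so $n=2$.
For the bound, we may assume that $M$ is connected.
Indeed, joining two components by an edge creates no monogon, and it creates a digon only if $M$ consists of two isolated vertices.
If $M$ is connected and has $m$ edges, then it has $m-n+2$ faces by Euler's Formula.
Hence $2m\ge 3(m-n+2)-d$.
\end{proof}

\section{The Bend Inequality}
\label{sec:bend}

We now state and prove our main tool, and then record the special case of right angles.

\begin{lemma}[Bend Inequality]\label{lem:bend}
Let $q\ge2$ be an integer, and let $\Gamma$ be a $q$-angular drawing of a graph $G=(V,E)$ with $n\ge3$ vertices.
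Then
\[
    3|E_x|+|E_p|\;\le\; q(5n-6)+b(\Gamma).
\]
\end{lemma}
\begin{proof}
We may assume that $E\neq\emptyset$.
Write $b=b(\Gamma)$.

We begin by cutting the drawing into straight pieces.
For each bend of a crossed edge, choose a tiny open arc of this edge around the bend.
For each uncrossed edge, choose an open arc that covers the whole edge except for a short straight piece at each end.
We call these $b+|E_p|$ arcs \emph{joints}.
They are taken so that their closures are pairwise disjoint and contain no vertex and no crossing.
Removing all joints from the edges leaves straight line segments, which we call \emph{sticks}.
Every joint connects two sticks of the same edge.
Let $\Gamma_0$ be the union of $V$ and all sticks.

Given a coloring of the sticks, call a joint \emph{good} if its two sticks have the same color, and \emph{bad} otherwise.
Let $\Gamma_1$ be the union of $\Gamma_0$ and all good joints.
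For a cluster $C$, let $\Gamma_1(C)$ be the set of all points of $\Gamma_1\setminus V$ that lie on edges of $C$.

\begin{claim}\label{cl:coloring}
The sticks can be colored with the elements of $\mathbb Z_q$ so that crossing sticks have different colors, and $\Gamma_1(C)$ is connected for every cluster $C$.
\end{claim}
\begin{claimproof}
A \emph{block} is a class of the equivalence relation on the sticks generated by crossing.
For each block $B$, fix the line $\ell_B$ through one of its sticks, and a shift $s_B\in\mathbb Z_q$.
Since $\Gamma$ is $q$-angular, each stick of $B$ is parallel to the line $\ell_B$ rotated counterclockwise by $j\pi/q$, for a unique $j\in\mathbb Z_q$.
Give this stick the color $j+s_B$.
Crossing sticks lie in the same block and are not parallel, so they get different colors for any choice of the shifts.

Let $H$ be the multigraph whose nodes are the blocks, with one edge for each joint, connecting the blocks of its two sticks.
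The blocks belonging to one cluster form a connected component of $H$.
Take a rooted spanning tree in each component.
Going outward from the root, choose each shift so that the joint leading to the parent block is good.
The union of the sticks of a block is connected, even after removing $V$, and the good joints of the tree tie all blocks of the cluster together.
\end{claimproof}

Fix such a coloring, and let $z$ be the number of bad joints.
Near the vertices, both $\Gamma_0$ and $\Gamma_1$ agree with $\Gamma$.
So each corner lies in one \emph{face} (component of the complement) of $\Gamma_0$ and in one face of~$\Gamma_1$.
Let $f_0$ and $f_1$ be the numbers of faces of $\Gamma_0$ and $\Gamma_1$, respectively, that contain at least one corner.

\begin{claim}\label{cl:angles}
We have $f_0\le 2qn$ and $f_1\le 2qn+b+|E_p|-z$.
\end{claim}
\begin{claimproof}
View $\Gamma_0$ as a plane straight-line graph whose nodes are the vertices, the crossings, and the loose ends of the sticks.
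Let $F$ be a face containing a corner, and let $W$ be the boundary walk of $F$ through this corner.
Where $W$ passes a node at which $F$ has angle $\alpha$, it turns by $\pi-\alpha$.
At a crossing, $\alpha$ is a multiple of $\pi/q$, and at a loose end, $\alpha=2\pi$.
As $W$ is closed, its turns add up to a multiple of $2\pi$.
Therefore the angles of the corners passed by $W$ add up to a multiple of $\pi/q$.
This sum is positive, so it is at least $\pi/q$.
All corners together have angle at most $2\pi n$, which gives $f_0\le 2qn$.

We get $\Gamma_1$ from $\Gamma_0$ by inserting $b+|E_p|-z$ good joints.
Each insertion splits at most one face into two, which gives the bound on $f_1$.
\end{claimproof}

Thus many bad joints mean that the $2|E|$ corners share few faces of $\Gamma_1$.
This leaves room for new curves.

\begin{claim}\label{cl:curves}
There is a plane multigraph $K$ on the vertex set $V$ that meets $\Gamma_1$ only in $V$, has no monogon and no digon, and satisfies
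\begin{equation}\label{eq:curves}
    |E(K)|\;\ge\;2|E_x|-2qn-b+z .
\end{equation}
\end{claim}
\begin{claimproof}
Let $F$ be a face of $\Gamma_1$ with $j\ge1$ corners, and call one of them the \emph{root}.
Draw $j-1$ internally disjoint arcs through $F$, one from the root to each other corner of $F$.
This can be done one arc at a time, since every part into which $F$ has been divided so far still reaches the root.
Doing so for all such faces, we obtain a plane multigraph $K_0$ on $V$ with $2|E|-f_1$ edges.

Let $\Phi$ be a face of $K_0$.
We first show that $\Phi$ contains an initial piece of some edge $e\in E$ (without its endpoint).
This is clear if $K_0$ has no edges.
Otherwise, $\Phi$ lies along one side of some arc $\kappa$ of $K_0$.
One end of $\kappa$ lies in a corner that is not a root, and no other end of an arc lies in that corner.
So at this end, the next curve on either side of $\kappa$ is an edge of $G$, and one of these edges starts into $\Phi$.

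Let $C$ be the cluster of $e$.
The set $\Gamma_1(C)$ meets $\Phi$, is disjoint from $K_0$, and is connected by Claim~\ref{cl:coloring}.
Hence $\Gamma_1(C)\subseteq\Phi$, and all endpoints of all edges of $C$ lie on the boundary of $\Phi$.
As $e$ has two distinct endpoints, $\Phi$ is not a monogon.
If $\Phi$ is a digon, then by Observation~\ref{obs:cluster} the cluster $C$ is a single uncrossed edge, and this edge runs inside $\Phi$.
So $K_0$ has at most $|E_p|$ digons.

As long as there is a digon, delete one of its two edges.
The digon merges with the face on the other side of that edge, whose boundary merely has one edge replaced by a parallel one.
So the number of digons drops by one, and no monogon appears.
We end up with a multigraph $K$ without monogons and digons, and Claim~\ref{cl:angles} gives
\[
    |E(K)|\;\ge\;2|E|-f_1-|E_p|\;\ge\;2|E|-2|E_p|-2qn-b+z .
\]
Since $|E|-|E_p|=|E_x|$, this is~\eqref{eq:curves}.
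\end{claimproof}

Finally, the arcs of $K$ compete with the edges of every color at once.

\begin{claim}\label{cl:layers}
We have $|E|-z+(q-1)|E(K)|\le q(3n-6)$.
\end{claim}
\begin{claimproof}
At least $|E|-z$ edges of $G$ have no bad joint.
Each of them is contained in $\Gamma_1$, and all its sticks have the same color.
Let $E_i$ be the set of those with color $i\in\mathbb Z_q$.
No two edges of $E_i$ cross, and none of them crosses $K$.
So $K$ and $E_i$ together form a plane multigraph $M_i$ on $V$.

A monogon or digon of $M_i$ bounded only by arcs of $K$ would be a monogon or digon of $K$, which does not exist.
As $G$ is simple, it follows that $M_i$ has no monogon, and that each digon of $M_i$ is bounded by an edge $e\in E_i$ and an arc $\kappa$ of $K$ with the same endpoints.
Charge this digon to $\kappa$.
Again because $G$ is simple, $\kappa$ determines $e$, and hence also $i$.
If $\kappa$ were charged twice, both sides of the closed curve $\kappa\cup e$ would be faces of $M_i$, which is impossible for $n\ge3$.
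So the $q$ multigraphs $M_i$ have at most $|E(K)|$ digons in total.
Summing Observation~\ref{obs:euler} over them yields
\[
    |E|-z+q|E(K)|\;\le\;\sum_{i\in\mathbb Z_q}\bigl(|E_i|+|E(K)|\bigr)\;\le\;q(3n-6)+|E(K)|.\qedhere
\]
\end{claimproof}

Since $q\ge2$, Claim~\ref{cl:layers} implies $|E|-z+|E(K)|\le q(3n-6)$.
When we substitute~\eqref{eq:curves}, the term $z$ cancels, and we get
\[
    |E|+2|E_x|-2qn-b\;\le\;q(3n-6).
\]
This is the assertion, as $|E|+2|E_x|=3|E_x|+|E_p|$.
\end{proof}

\begin{corollary}\label{cor:rac}
Every RAC-drawing $\Gamma$ of a graph with $n\ge3$ vertices satisfies
\[
    3|E_x|+|E_p|\;\le\;10n-12+b(\Gamma).
\]
\end{corollary}

\section{$2$-Bend RAC-Graphs}
\label{sec:two-bend}

The upper bound is now immediate.

\begin{theorem}\label{thm:upper}
For every $n\ge3$, every $n$-vertex $2$-bend RAC-graph has at most $10n-12$ edges.
The same holds for every $n$-vertex graph with a RAC-drawing whose crossed edges have at most two bends on average.
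\end{theorem}
\begin{proof}
In both cases there is a RAC-drawing $\Gamma$ with $b(\Gamma)\le2|E_x|$.
By Corollary~\ref{cor:rac},
\[
    |E|=3|E_x|+|E_p|-2|E_x|\le 10n-12+b(\Gamma)-2|E_x|\le 10n-12.\qedhere
\]
\end{proof}

For example, $K_{20}$ has $190>188$ edges, and so it is not a $2$-bend RAC-graph.

For the lower bound, it is convenient to blow the vertices up into rectangles.
A \emph{box layout} consists of pairwise disjoint closed axis-parallel rectangles, the \emph{boxes}, each with a \emph{hub} in its interior, such that no two hubs lie on a common horizontal or vertical line.
We connect boxes by two kinds of \emph{wires}.
A \emph{link} is a horizontal or vertical segment from the boundary of one box to the boundary of another.
A \emph{hook} starts at a hub, runs horizontally or vertically out of its box, turns once by a right angle, and ends on the boundary of another box.
Apart from the initial piece of a hook, a wire may meet boxes only in its endpoints, and these must lie in the relative interior of a side.
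Different wires may cross and overlap.

\begin{lemma}\label{lem:boxes}
Consider a box layout with wires such that no two wires join the same two boxes, and no two hooks leave a hub in the same direction.
Then the graph with the boxes as vertices and the wires as edges has an axis-parallel $2$-bend RAC-drawing.
\end{lemma}
\begin{proof}
Every link, and the second segment of every hook, can be shifted slightly sideways.
Use this to ensure that no two segments of wires are collinear, except for first segments of hooks that leave one hub in opposite directions.
Then the wires meet the boundaries of the boxes in distinct points.
Outside the boxes, they meet each other only in crossings of a horizontal and a vertical segment.

Place each vertex at its hub.
Extend each wire by a straight segment from each of its endpoints on the boundary of a box to the hub of that box.
Inside a box all segments radiate from the hub, so no new crossings arise.
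A link gains at most two bends, and a hook gains at most one in addition to its own.
\end{proof}

The next construction extends the one in~\cite{ABKKPU23}, which supplies the pattern of small squares and the four long boxes around them.
What is new are two corner boxes.
They hide a few squares from the long boxes, and these pairs can then be joined by hooks that would otherwise go unused.

\begin{theorem}\label{thm:lower}
For every $n\ge41$, there is an $n$-vertex graph with $10n-36$ edges that has an axis-parallel $2$-bend RAC-drawing.
\end{theorem}
\begin{proof}
Let $N=n-6\ge35$.
List the numbers $1,\dots,N$ in four decreasing runs,
\[
    N,\,N-4,\,\dots;\qquad N-1,\,N-5,\,\dots;\qquad N-2,\,N-6,\,\dots;\qquad N-3,\,N-7,\,\dots,
\]
and let $y_i$ be the $i$-th entry of this list.
The points $p_i=(i,y_i)$ have two properties, both symmetric in the coordinates.
\begin{itemize}
    \item[(P1)] No two of the points differ by at most $3$ in both coordinates.
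    \item[(P2)] None of the points lies in $[1,7]^2$ or in $[N-6,N]^2$.
\end{itemize}
To see this, note that each run has at least eight entries.
Entries of one run differ by at least $4$.
The last three entries of a run are at most $12$, and the first three are at least $N-11\ge24$.
This gives (P1).
The first seven entries of the list are at least $N-24>7$, and the last seven are at most $28<N-6$.
This gives (P2).

For each $i$, let $v_i$ be the square of side length $1.2$ centered at its hub $p_i$.
The lines $x=i$ and $y=y_i$ are the \emph{column} and the \emph{row} of $v_i$.
We add six large boxes:
\[
\begin{array}{lll}
    T=[-5,N+6]\times[N+5,N+6] & \text{with hub} & (N+3,\,N+5.5),\\
    B=[-5,N+6]\times[-5,-4] & \text{with hub} & (-2,\,-4.5),\\
    R=[N+5,N+6]\times[-3,N+4] & \text{with hub} & (N+5.5,\,N+3),\\
    L=[-5,-4]\times[-3,N+4] & \text{with hub} & (-4.5,\,-2),\\
    C^+=[N-3.8,\,N+1]^2 & \text{with hub} & (N+0.8,\,N+0.8),\\
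    C^-=[0,\,4.8]^2 & \text{with hub} & (0.2,\,0.2).
\end{array}
\]
By (P1) and (P2), this is a box layout with $n$ boxes.
Fix two distinct squares $w$ and $w'$ that are not in the first five or the last five rows or columns; there are at least $N-20$ such squares.
We take the following wires, whose numbers are given on the right.
\begin{enumerate}
    \item A link on $x=i+\frac12$ between $v_i$ and $v_{i+1}$, for $i\le N-1$. \hfill ($N-1$)
    \item A hook from $v_i$ to the right, turning into the column of $v_{i+2}$ and ending at $v_{i+2}$, for $i\le N-2$.
          Likewise, a hook from $v_i$ to the left, ending at $v_{i-3}$, for $i\ge4$. \hfill ($2N-5$)
    \item A link on $x=i$ from $v_i$ upward, to $T$ if $i\le N-4$ and to $C^+$ otherwise.
          A link on $x=i$ from $v_i$ downward, to $B$ if $i\ge5$ and to $C^-$ otherwise. \hfill ($2N$)
    \item A link on $x=N-3.7$ from $v_{N-4}$ to $C^+$, and one on $x=4.7$ from $v_5$ to $C^-$. \hfill ($2$)
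    \item Hooks from $v_{N-1}$ and $v_N$ to the right, turning upward on $x=N+2$ and ending at $T$.
          Hooks from $v_1$, $v_2$, and $v_3$ to the left, turning downward on $x=-1$ and ending at $B$. \hfill ($5$)
    \item A hook from $T$ downward, turning into the row of $v_{N-3}$ and ending at $v_{N-3}$.
          A hook from $B$ upward, turning into the row of $v_4$ and ending at $v_4$. \hfill ($2$)
    \item A hook from $C^+$ downward and one from $C^-$ upward, both turning into the row of $w$ and ending at $w$. \hfill ($2$)
    \item Links on $x=N+0.8$ from $C^+$ to $T$ and to $B$, links on $x=0.2$ from $C^-$ to $T$ and to $B$, and a link on $x=-2$ from $T$ to $B$. \hfill ($5$)
\end{enumerate}
These are $5N+10$ wires.
We take another $5N+10$ wires by the same rules with the two coordinates exchanged.
For these, the squares are numbered by their rows, and $R$, $L$, $w'$ take the roles of $T$, $B$, $w$.
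Finally, four vertical links join each of $L$ and $R$ to each of $T$ and $B$.
The total is $10N+24=10n-36$.

We check that no wire runs into a wrong box; by symmetry, it suffices to consider the wires in the list.
A row or column meets no square but its own, and each of the other vertical lines used meets only the squares at which its wire ends.
The four long boxes are clearly no obstacle, so only $C^+$ and $C^-$ remain.
Outside its two squares, a wire of type 1 or 2 stays in the bounding rectangle of their hubs, which has width at most $3$.
If this rectangle met $C^+$, then the higher of the two hubs would lie in $[N-6,N]^2$.
If it met $C^-$, then the lower one would lie in $[1,7]^2$.
Both cases contradict (P2).
Also by (P2), the squares $v_i$ with $i\ge N-6$ lie strictly below $C^+$, and those with $i\le7$ lie strictly above $C^-$.
This settles types 3 to 6.
The row of $w$ misses both corner boxes, which settles type 7, and type 8 is clear.

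It remains to verify the hypotheses of Lemma~\ref{lem:boxes}.
By construction, each hub sends at most one hook in each direction, and no two wires join the same two large boxes.
Two squares are joined only if their columns or their rows differ by $1$, $2$, or $3$, and by (P1) they are joined only once.
The box $T$ is joined to each $v_i$ at most once: by type 3 if $i\le N-4$, by type 6 if $i=N-3$, and by type 5 if $i\ge N-1$.
The boxes $B$, $R$, and $L$ behave analogously.
The box $C^+$ is joined to the squares in the last five columns, to those in the last five rows, and to $w$ and $w'$.
These squares are distinct by (P2) and the choice of $w$ and $w'$.
The same argument applies to $C^-$.
\end{proof}

\section{RAC-Drawings with Many Bends}
\label{sec:many-bends}

Read as a lower bound on $b(\Gamma)$, Corollary~\ref{cor:rac} stays sharp up to an additive constant for graphs that are far too dense to be drawn with two bends per edge.

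\begin{theorem}\label{thm:many-bends}
Every RAC-drawing $\Gamma$ of a graph with $n\ge3$ vertices and $m$ edges satisfies
\[
    b(\Gamma)\;\ge\;3m-2|E_p|-10n+12\;\ge\;3m-16n+24 .
\]
Conversely, if $n\ge41$ and $10n-36\le m\le\binom{n-22}{2}$, then some graph with $n$ vertices and $m$ edges has a RAC-drawing $\Gamma$ with $b(\Gamma)\le 3m-2|E_p|-10n+36$.
\end{theorem}
\begin{proof}
The first inequality is Corollary~\ref{cor:rac}, and the second follows from $|E_p|\le3n-6$.

For the converse, start with the layout from Theorem~\ref{thm:lower}.
At least $N-16=n-22$ squares have their hubs in $[5,N-4]^2$.
Any two of them can be joined, avoiding all other boxes, by an L-shaped path along the row of one and the column of the other.
Add such paths between non-adjacent pairs until there are $m$ connections.
Shift their segments and extend them to the hubs as in Lemma~\ref{lem:boxes}.
The result is a RAC-drawing $\Gamma$ in which $10n-36$ edges have at most two bends and all others have at most three.
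Each edge of the first kind contributes at least $1$ to $3|E_x|+|E_p|-b(\Gamma)$, and each of the others contributes at least $0$.
Hence $3m-2|E_p|-b(\Gamma)\ge10n-36$.
\end{proof}

\section{Graphs with Other Crossing Angles}
\label{sec:angles}

The argument for Theorem~\ref{thm:upper} works for every value of the parameter $q$.

\begin{theorem}\label{thm:angles}
For all $q\ge2$ and $n\ge3$, every $n$-vertex graph that has a $q$-angular drawing with at most two bends per edge has at most $5qn-6q$ edges.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:bend} with $b(\Gamma)\le2|E_x|$.
\end{proof}

For instance, there are at most $15n-18$ edges if all crossing angles are $60^\circ$, and at most $20n-24$ if all are $45^\circ$ or $90^\circ$.

\section{Concluding Remarks}
\label{sec:conclusions}

Our proof builds on several earlier ideas.
Blocks of crossing segments were introduced by Arikushi et al.~\cite{AFKMT12}.
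The angle count in Claim~\ref{cl:angles} adapts T\'oth's lemma~\cite{Toth24} that, in a plane multigraph routed inside such blocks, the angles of each face at the vertices sum to a multiple of $\pi/2$.
Splitting the edges into two planar graphs and $4n$ further edges is how Angelini et al.~\cite{ABKKPU23} treat the axis-parallel case.
Adding crossing-free curves to a drawing is a common step in density proofs, see for example~\cite{ABFK20,KKKRSU24}.
The new steps are to color the blocks along a spanning tree, and to trade color changes for curves that fit into all planar layers at once.

The counting in~\cite{KKKRSU24}, carried out for an arbitrary number of bends, shows that connected non-homotopic RAC-drawings satisfy $3|E_x|+2|E_p|\le10n-19+b(\Gamma)$.
This stronger relative of Corollary~\ref{cor:rac} is false for general drawings, as the $1$-bend RAC-graphs with $5.5n-O(1)$ edges from~\cite{ABFK20} show.
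So the hypothesis could not simply be dropped from that proof.
The version with coefficient~$1$ for $|E_p|$ does survive, and for two bends this is enough.

We have not determined the additive constant.
For $n\ge41$, the edge density of $2$-bend RAC-graphs lies between $10n-36$ and $10n-12$.
On connected non-homotopic drawings, the bound $10n-19$ of~\cite{KKKRSU24} remains smaller than ours by $7$, and it also allows parallel edges.
We do not know whether it holds for all drawings of simple graphs.
Our proof makes no use of the special geometry of the unbounded face, which seems the natural place to look for an improvement.
We also leave open whether the coefficient $5q$ in Theorem~\ref{thm:angles} is optimal for $q\ge3$.

\end{document}
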